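\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HH}{\mathbb{H}^N}
\newcommand{\RR}{\mathbb{R}^N}
\newcommand{\dm}{\,d\mathfrak m}

\begin{document}
\title[The AB-program for Gagliardo--Nirenberg inequalities]{The AB-program for Gagliardo--Nirenberg and logarithmic Sobolev inequalities on hyperbolic spaces of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hebey, the $L^2$ Sobolev inequality on $\mathbb H^N$, $N\ge4$, loses its Euclidean constant when the full spectral gap is subtracted from the Dirichlet integral. We show that this obstruction disappears away from the critical exponent. In every dimension and for every $p\ge2$, the Gagliardo--Nirenberg inequality that bounds $\|u\|_q$ by $\|\nabla u\|_p$ and $\|u\|_s$ holds on $\mathbb H^N$ with the sharp Euclidean constant and the full gap $(\frac{N-1}{p})^p$, provided that $0<s\le p$ and $s<q\le p+\frac{p^2}{(p-1)^2(N-1)}$. For $1<p<2$ no positive part of the gap can be subtracted. It follows that the sharp $L^p$ logarithmic Sobolev inequality holds with the full gap if and only if $p\ge2$, which settles a question of Do, Ganguly, Lam and Lu. We also obtain the sharp Nash, mass-critical and Faber--Krahn inequalities with the full gap. For the Del Pino--Dolbeault family $(p,s,q)=(2,\alpha+1,2\alpha)$ and $N\ge4$, the largest number that can be subtracted is exactly $\min\{\frac{(N-1)^2}{4},\frac{N(N-1)}{2(\alpha+1)}\}$, which joins the spectral gap to Hebey's constant. The proofs treat the curvature as a variable, and they apply even when the Euclidean constant is not known explicitly.
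\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with interpolation inequalities on the hyperbolic space in which two constants are optimal at once. One is the best constant of the same inequality on $\RR$. The other is the multiple of $\int|u|^p$ that is removed from the Dirichlet integral. We determine the second constant, with the first one fixed, for a large part of the Gagliardo--Nirenberg scale.

Throughout, $\HH$, $N\ge2$, is the complete simply connected manifold of curvature $-1$, and $r$ is the distance to a fixed point. Integrals over manifolds are taken with respect to the Riemannian volume. We write $\|u\|_s=(\int|u|^s)^{1/s}$ for all $s>0$. For $p>1$ we put $p^*=\frac{Np}{N-p}$ if $p<N$, and $p^*=\infty$ otherwise.

\subsection{Poincar\'e--Sobolev inequalities and the $AB$ program.}
The best constant in the Poincar\'e inequality
\begin{equation}\label{eq:gap}
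\int_{\HH}|\nabla u|^p\ge\Big(\frac{N-1}{p}\Big)^p\int_{\HH}|u|^p,\qquad u\in C_c^\infty(\HH),
\end{equation}
is the one displayed, and it is called the spectral gap. The $AB$ program \cite{DH,Heb} leads to the question whether the difference of the two sides of \eqref{eq:gap} controls $\|u\|_{p^*}^p$ with the Euclidean Sobolev constant. For $p=2$ the answer is yes if $N=3$, by Benguria, Frank and Loss \cite{BFL}. It is no if $N\ge4$, since Hebey \cite{Heb} showed that only $\frac{N(N-2)}4$ can then be subtracted; see also \cite{MS}. Nguyen \cite{Ng} gave a positive answer for $\frac{2N}{N-1}\le p<N$. Do, Ganguly, Lam and Lu \cite{DGLL2} added the ranges $N=3$, $2<p<3$, and $N=4$, $\frac{1+\sqrt{13}}2\le p<\frac83$. Exponents closer to $2$ are studied in \cite{Blow}.

\subsection{Gagliardo--Nirenberg inequalities.}
Let $0<s<q<p^*$, and define $\theta\in(0,1)$ by $\frac1q=\theta(\frac1p-\frac1N)+\frac{1-\theta}s$. Let $K=K(N,p,s,q)$ be the largest constant such that
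\begin{equation}\label{eq:GNE}
\int_{\RR}|\nabla v|^p\ge K\,\|v\|_q^{p/\theta}\,\|v\|_s^{-p(1-\theta)/\theta},\qquad 0\ne v\in C_c^\infty(\RR).
\end{equation}
The choice $(p,s,q)=(2,1,2)$ is Nash's inequality, whose constant was found by Carlen and Loss \cite{CL}. The choice $(2,2,2+\frac4N)$ is the mass-critical inequality of Weinstein \cite{We}. For $(2,\alpha+1,2\alpha)$ with $\alpha>1$, Del Pino and Dolbeault \cite{DD02} proved that $(1+|x|^2)^{-1/(\alpha-1)}$ is an extremal function. For most exponents there is no formula for $K$.

We denote by $\Lambda=\Lambda(N,p,s,q)$ the largest number $\lambda$ such that
\begin{equation}\label{eq:GN}
\int_{\HH}|\nabla u|^p-\lambda\int_{\HH}|u|^p\ge K\,\|u\|_q^{p/\theta}\,\|u\|_s^{-p(1-\theta)/\theta},\qquad 0\ne u\in C_c^\infty(\HH).
\end{equation}
Concentration at a point shows that $K$ cannot be increased, whatever $\lambda$ is. So $-\Lambda$ is the second best constant of the $AB$ program. Symmetrization gives $\Lambda\ge0$ (see \cite{Mu} for $p=s=2$), and the sharpness of \eqref{eq:gap} gives $\Lambda\le(\frac{N-1}p)^p$. The arguments of \cite{Ng,DGLL2} give the full gap in \eqref{eq:GN} for the values of $p$ listed above, at least if $s\le p\le q$. For $p=2$ and $N\ge4$, we know of no pair $(s,q)$ for which $\Lambda$ had been determined.

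\subsection{Logarithmic Sobolev inequalities.}
Let $\mathcal L_{N,p}$ be the best constant in
\begin{equation}\label{eq:logE}
\int_{\RR}|v|^p\ln|v|\le\frac N{p^2}\ln\Big[\mathcal L_{N,p}\int_{\RR}|\nabla v|^p\Big],\qquad\|v\|_p=1 .
\end{equation}
For every $p>1$, equality holds for a multiple of $\exp(-|x|^{p/(p-1)})$, see \cite{DD03,Ge}. It is asked in \cite{DGLL2} for which $N$ and $p$ one has
\begin{equation}\label{eq:log}
\int_{\HH}|u|^p\ln|u|\le\frac N{p^2}\ln\Big[\mathcal L_{N,p}\Big(\int_{\HH}|\nabla u|^p-\Big(\frac{N-1}p\Big)^p\Big)\Big]
\end{equation}
for all $u\in C_c^\infty(\HH)$ with $\|u\|_p=1$. A version with a smaller subtracted constant is in \cite{DGLL1}. By \cite{Ng,DGLL2}, \eqref{eq:log} holds for $p\ge\frac{2N}{N-1}$, for $N=3$ and $p\ge2$, and for $N=4$ and $p\ge\frac{1+\sqrt{13}}2$. It fails for $p<2$ when $N\ge3$ \cite[Proposition 8.2]{DGLL2}. Chen and Ma \cite{CM} recently proved the case $p=2$ in all dimensions, even for submanifolds. In each dimension $N\ge4$, this left an interval of exponents to the right of $2$.

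\subsection{Main results.}
Our first theorem shows that the second best constant jumps at $p=2$ from zero to the full spectral gap.

\begin{theorem}\label{thm:GN}
Let $N\ge2$, $0<s\le p$ and $s<q<p^*$.
\begin{itemize}
\item[(i)] If $p\ge2$ and $q\le p+\dfrac{p^2}{(p-1)^2(N-1)}$, then $\Lambda=\Big(\dfrac{N-1}p\Big)^p$.
\item[(ii)] If $1<p<2$, then $\Lambda=0$.
\end{itemize}
\end{theorem}

For $p=2$, the condition in (i) reads $q\le\frac{2(N+1)}{N-1}$. So the inequalities of Nash and Weinstein hold with both sharp constants in every dimension. As a limiting case we obtain the complete answer for \eqref{eq:log}.

\begin{theorem}\label{thm:log}
Let $N\ge2$ and $p>1$. Then \eqref{eq:log} holds if and only if $p\ge2$. For $p<2$ it remains false when $(\frac{N-1}p)^p$ is replaced by any positive number.
\end{theorem}

When $p=2$, we can also treat $s>2$ and every subcritical $q$.

\begin{theorem}\label{thm:two}
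Let $N\ge2$, $0<s<q$ and $q>2$. Put $s_*=\max\{s,1+\frac q2\}$, and assume that $(N-2)s_*<2(N-1)$. Then
\[
\Lambda(N,2,s,q)\ge\min\Big\{\frac{(N-1)^2}4,\ \frac{N(N-1)}{2s_*}\Big\}.
\]
In particular, $\Lambda=\frac{(N-1)^2}4$ if $s\le\frac{2N}{N-1}$ and $q\le\frac{2(N+1)}{N-1}$.
\end{theorem}

This bound is exact on the Del Pino--Dolbeault family.

\begin{theorem}\label{thm:DD}
Let $N\ge4$ and $1<\alpha<\frac N{N-2}$, or let $N=3$ and $1<\alpha<\frac73$. Then
\[
\Lambda(N,2,\alpha+1,2\alpha)=\min\Big\{\frac{(N-1)^2}4,\ \frac{N(N-1)}{2(\alpha+1)}\Big\}.
\]
\end{theorem}

\begin{remark}
On this family the full gap can be subtracted exactly when $q=2\alpha\le\frac{2(N+1)}{N-1}$. Beyond this exponent, for $N\ge4$, $\Lambda$ decreases to Hebey's constant $\frac{N(N-2)}4$. In particular, the corner of the rectangle in Theorem \ref{thm:two} cannot be moved outwards along the family. We do not claim that the upper bound for $q$ in Theorem \ref{thm:GN}(i) is optimal for a fixed $s\le p$. For $p\ge\frac{2N}{N-1}$ no such bound is needed, by \cite{Ng}. We do not determine $\Lambda$ for the remaining exponents.
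\end{remark}

There are two consequences for eigenvalues. Let $\lambda_{1,p}$ denote the first Dirichlet eigenvalue of the $p$-Laplacian. Let $\mathsf K_{\gamma,N}$ be the best constant in the inequality $\inf\operatorname{spec}(-\Delta-\mathcal V)\ge-(\mathsf K_{\gamma,N}\int\mathcal V^{\gamma+N/2})^{1/\gamma}$ for potentials $\mathcal V\ge0$ on $\RR$, see \cite{LT}.

\begin{corollary}\label{cor:spec}
Let $N\ge2$.
\begin{itemize}
\item[(i)] Let $p\ge2$, let $\Omega\subset\HH$ be open with finite volume, and let $B$ be a Euclidean ball with the same volume. Then
\[
\lambda_{1,p}(\Omega)\ge\Big(\frac{N-1}p\Big)^p+\lambda_{1,p}(B).
\]
\item[(ii)] If $\gamma\ge\frac12$ and $0\le\mathcal V\in L^{\gamma+N/2}(\HH)$, then
\[
\inf\operatorname{spec}(-\Delta-\mathcal V)\ge\frac{(N-1)^2}4-\Big(\mathsf K_{\gamma,N}\int_{\HH}\mathcal V^{\gamma+N/2}\Big)^{1/\gamma}.
\]
\end{itemize}
\end{corollary}

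\begin{remark}
All the inequalities established here carry over, by symmetrization, to every complete $N$-manifold that satisfies the isoperimetric inequality of $\HH$. For Cartan--Hadamard manifolds of curvature at most $-1$, that isoperimetric inequality is classical if $N=2$ and is due to Kleiner \cite{Kl} if $N=3$. Proofs for all $N$ have been announced in \cite{ADNR,OAI}. We do not use them.
\end{remark}

\subsection{Ideas of the proofs.}
The methods of \cite{Ng} and \cite{DGLL2} attach to each function on $\HH$ a function on $\RR$ with smaller energy and with critical norm at least as large. They therefore prove the Sobolev inequality at the same time, and they cannot reach $p=2$ when $N\ge4$. The proof in \cite{CM} uses the second variation of the entropy functional.

We compare minimizers only. As in \cite{Ng}, we write radial functions in terms of the enclosed volume, so that only the energy depends on the curvature. We then minimize over the function and the curvature together. A minimization over the curvature also occurs in \cite{CM}. The derivative of the energy in the curvature has the right sign if the minimizer satisfies a weighted Hardy inequality, namely \eqref{eq:key} below.

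That Hardy inequality is false for general functions when $p=2$ and $N\ge3$. We deduce it from a pointwise lower bound for the Hamiltonian of the Euler--Lagrange equation. The functions that we study are of Pohozaev type, as in the uniqueness proofs of \cite{MS,SW}. The main point is to pair each of them with a second function, so that once the first becomes negative and decreasing it cannot return to zero. The minimum is then attained at curvature zero, and the value of $K$ is never needed.

The rest of the paper has five sections.
\begin{itemize}
\item[Section 2:] We reduce the problem to the key inequality.
\item[Section 3:] We treat $q\le p$ and prove \eqref{eq:log} for $p\ge2$.
\item[Section 4:] We prove Theorems \ref{thm:two} and \ref{thm:DD}.
\item[Section 5:] We treat $q>p>2$ and prove Theorem \ref{thm:GN}(i) and Corollary \ref{cor:spec}.
\item[Section 6:] We prove the negative statements for $p<2$.
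\end{itemize}

\section{The curvature as a variable and the key inequality}

From now on we use the abbreviations
\[
L=N-1,\qquad\beta=\frac Lp,\qquad T=\tanh r,\qquad C=\coth r,\qquad\delta=1-T^2 .
\]
Thus $T'=\delta$, $\delta'=-2T\delta$ and $C'=-\delta C^2$.

\subsection{The volume variable.}
For $\kappa\ge0$, let $\HH_\kappa$ be the simply connected space of curvature $-\kappa^2$, so that $\HH_0=\RR$. Let $I_\kappa(V)$ be the area of the geodesic sphere that encloses the volume $V$. A function $u=u(V)$ on $(0,\infty)$ defines a radial function on each $\HH_\kappa$. Its norms $\|u\|_s$ do not depend on $\kappa$. We set
\[
\mathcal E_{\kappa,\lambda}(u)=\int_0^\infty\big(I_\kappa^p\,|u_V|^p-\lambda\kappa^p|u|^p\big)\,dV=\int_{\HH_\kappa}\big(|\nabla u|^p-\lambda\kappa^p|u|^p\big).
\]
We have $I_\kappa(V)=\kappa^{-L}I_1(\kappa^NV)$, and $I_1'=L\coth r$ at the sphere of radius $r$. Therefore, at the sphere of radius $r$ in $\HH_\kappa$,
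\begin{equation}\label{eq:dI}
\kappa\,\partial_\kappa\ln I_\kappa(V)=W(\kappa r),
\end{equation}
where
\begin{equation}\label{eq:W}
W(r)=L\Big(\frac{N\coth r}{\sinh^Lr}\int_0^r\sinh^Lt\,dt-1\Big)=\frac{L\coth r}{\sinh^Lr}\int_0^r\tanh^2t\,\sinh^Lt\,dt .
\end{equation}
The two expressions agree because $(T\sinh^Lr)'=(N-T^2)\sinh^Lr$. The weight $W$ is positive and bounded, and $W(r)=\frac L{N+2}r^2+O(r^4)$ at the origin. Let $|x|$ be the radius of the Euclidean ball of volume $V$, so that $|x|I_0=NV$. Then
\begin{equation}\label{eq:Ibounds}
0\le I_\kappa^2-I_0^2\le c_N\kappa^2V^2,\qquad\lim_{\kappa\to0}\frac{I_\kappa^2-I_0^2}{\kappa^2}=\frac L{N+2}|x|^2I_0^2 .
\end{equation}
The lower bound and the limit follow from \eqref{eq:dI}. The upper bound holds by scaling, since $(I_1^2-I_0^2)/V^2$ has finite limits at $0$ and at $\infty$.

\subsection{The key inequality.}
Fix $p>1$, $0<s<q<p^*$ and $0<\lambda_0\le\beta^p$. By a \emph{profile} we mean a nonincreasing function $u\in C^1([0,R))\cap C([0,R])$, $0<R<\infty$, which is positive on $[0,R)$, vanishes at $R$, and satisfies
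\begin{equation}\label{eq:ode}
|u'(r)|^{p-1}\sinh^Lr=\int_0^rf(u(t))\sinh^Lt\,dt,\qquad f(u)=\lambda u^{p-1}+a_1u^{q-1}-a_2u^{s-1},
\end{equation}
for some $\lambda\in[0,\lambda_0]$ and $a_1,a_2\ge0$.

\begin{proposition}\label{prop:key}
Assume that every profile satisfies
\begin{equation}\label{eq:key}
\int_0^RW|u'|^p\sinh^Lr\,dr\ge\lambda_0\int_0^Ru^p\sinh^Lr\,dr .
\end{equation}
Let $\omega\ge0$, and let $B\subset\RR$ be a ball. If $u\in C_c^\infty(\HH)$, $\|u\|_q=1$, and the volume of $\{u\ne0\}$ is at most $|B|$, then
\begin{equation}\label{eq:add}
\int_{\HH}\big(|\nabla u|^p-\lambda_0|u|^p\big)+\omega\|u\|_s^p\ge\inf_{v\in W_0^{1,p}(B),\ \|v\|_q=1}\Big\{\int_B|\nabla v|^p+\omega\|v\|_s^p\Big\}.
\end{equation}
Consequently, $\Lambda\ge\lambda_0$.
\end{proposition}

\begin{proof}
Fix $0\le\lambda<\lambda_0$. We minimize $\mathcal E_{\kappa,\lambda}(u)+\omega\|u\|_s^p$ over $\kappa\in[0,1]$ and over the nonincreasing, locally absolutely continuous functions $u(V)$ that vanish for $V\ge|B|$ and have $\|u\|_q=1$. By \eqref{eq:gap} on $\HH_\kappa$ and by \eqref{eq:Ibounds},
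\[
\mathcal E_{\kappa,\lambda}(u)\ge(1-\lambda\beta^{-p})\int_0^\infty I_0^p|u_V|^p\,dV .
\]
So minimizing sequences are bounded in $W_0^{1,p}(B)$. The ratio $I_\kappa/I_0$ is continuous in $\kappa$, uniformly for $0<V\le|B|$. Since $s<q<p^*$, Rellich's theorem and weak lower semicontinuity give a minimizing pair $(\kappa,u)$.

Suppose that $\kappa>0$. By the P\'olya--Szeg\H o principle \cite{Bae}, $u$ is also a minimizer among all normalized functions on the ball of volume $|B|$ in $\HH_\kappa$. Rescale $\HH_\kappa$ to $\HH$, and let $R$ be the radius of $\{u>0\}$. Variations with compact support in this ball show that $-\Delta_pu=f(u)$ there, with $f$ as in \eqref{eq:ode}. The multiplier $a_1$ is positive because the minimum is positive. Since $q<p^*$, Moser's iteration shows that $u$ is bounded near the origin. Integrating the radial equation, we see that $u$ is a profile.

The curvature can be decreased, so $\partial_\kappa\mathcal E_{\kappa,\lambda}(u)\le0$. By \eqref{eq:dI}, and after the rescaling, this means
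\[
\int_0^RW|u'|^p\sinh^Lr\,dr\le\lambda\int_0^Ru^p\sinh^Lr\,dr .
\]
This contradicts \eqref{eq:key}. Hence $\kappa=0$. The P\'olya--Szeg\H o principle now gives \eqref{eq:add} with $\lambda$ in place of $\lambda_0$, and we let $\lambda\uparrow\lambda_0$.

Finally, let $\varphi(t)=Kt^{-(1-\theta)/\theta}$, which is convex and decreasing. By \eqref{eq:GNE}, the right side of \eqref{eq:add} is at least $\inf_{t>0}(\varphi(t)+\omega t)$. For $\omega=-\varphi'(\|u\|_s^p)$, this infimum is attained at $t=\|u\|_s^p$. So \eqref{eq:GN} holds with $\lambda_0$.
\end{proof}

\subsection{The Hamiltonian of a profile.}
Let $u$ be a profile, let $F(t)=\int_0^tf$, and put
\[
H=(p-1)|u'|^p+pF(u).
\]
By \eqref{eq:ode}, $|u'|^{p-1}$ and $H$ are $C^1$ on $(0,R)$, and $H'=-pLC|u'|^p$. Since $F(u)\to0$ as $r\to R$, the limit $H_R=H(R^-)$ is finite and nonnegative. In particular, $u'$ is bounded. No further boundary condition will be needed. Define
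\[
z=-\frac{u'}u,\qquad\zeta=z^{p-1},\qquad h=\frac{H-H_R}{u^p},\qquad\Phi=h-(p-1)z^p,\qquad P=\frac{f(u)}{u^{p-1}}-\Phi .
\]
Explicitly,
\begin{equation}\label{eq:PhiP}
\begin{aligned}
\Phi&=\lambda+\tfrac pq\,a_1u^{q-p}-\tfrac ps\,a_2u^{s-p}-H_Ru^{-p},\\
P&=\big(1-\tfrac pq\big)a_1u^{q-p}+\big(\tfrac ps-1\big)a_2u^{s-p}+H_Ru^{-p}.
\end{aligned}
\end{equation}
The equation becomes the system
\begin{equation}\label{eq:sys}
h'=pz\,(h-LC\zeta),\qquad\zeta'=h-LC\zeta+P .
\end{equation}
The functions $h$ and $C\zeta$ are bounded near $0$. The functions $u^ph$ and $u^p\zeta$ tend to zero as $r\to R$.

Write $d\mathfrak m=u^p\sinh^Lr\,dr$ on $(0,R)$. Since $H-H_R=pL\int_r^RC|u'|^p$, Fubini's theorem and \eqref{eq:W} show that \eqref{eq:key} is equivalent to
\begin{equation}\label{eq:key2}
\int T^2h\dm\ge p\lambda_0\int\dm .
\end{equation}
Also, an integration by parts gives
\begin{equation}\label{eq:parts}
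\int Tz\dm=\frac1p\int(L+\delta)\dm .
\end{equation}

All our lower bounds for $h$ come from the following observation.

\begin{lemma}\label{lem:trap}
Let $X,\Sigma\in C^1(0,R)$, and suppose that $X(0^+)=X(R^-)=0$ and that $X'$ is the product of $-\Sigma$ and a positive function. If $\Sigma'>0$ at every point where $X<0$ and $\Sigma=0$, then $X\ge0$.
\end{lemma}

\begin{proof}
The function $X$ tends to zero at both ends of a component of $\{X<0\}$. So such a component contains points $r_1<r_2$ with $\Sigma(r_1)>0>\Sigma(r_2)$. At the first zero of $\Sigma$ after $r_1$ we have $\Sigma'\le0$, contrary to the assumption.
\end{proof}

\section{The range $q\le p$ -- Proof of Theorem \ref{thm:log} for $p\ge2$}

\begin{lemma}\label{lem:sub}
Let $p\ge2$, $0<s<q\le p$ and $\lambda_0=\beta^p$. Then every profile satisfies \eqref{eq:key}.
\end{lemma}

\begin{proof}
Let $A=h-LC\zeta$ and $\Sigma=P\sinh r\cosh r-\zeta$. By \eqref{eq:sys},
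\[
\big(u^pA\sinh^Lr\big)'=-Lu^p\,\Sigma\,\sinh^{L-2}r,\qquad\Sigma'=P'\sinh r\cosh r+2P\sinh^2r-A .
\]
By \eqref{eq:PhiP}, $u^{p-q}P$ is nondecreasing in $r$, so $P'\ge(p-q)zP$. At a zero of $\Sigma$ we have $P\ge0$. Hence $P'\ge0$ and $\Sigma'\ge-A$ there. Lemma \ref{lem:trap}, applied to $X=u^pA\sinh^Lr$, gives $A\ge0$.

Since $p\ge2$, it follows that $T^2h\ge LTz^{p-1}\ge L(Tz)^{p-1}$. By \eqref{eq:parts}, the $\mathfrak m$-average of $Tz$ is at least $\beta$. Jensen's inequality gives $\int T^2h\dm\ge L\beta^{p-1}\int\dm$, which is \eqref{eq:key2}.
\end{proof}

Together with Proposition \ref{prop:key}, this proves Theorem \ref{thm:GN}(i) for $q\le p$.

\begin{proof}[Proof of \eqref{eq:log} for $p\ge2$]
Take $q=p$ and $0<s<p$. Then $\frac{p(1-\theta)}{s\theta}=\frac{p^2}{N(p-s)}$. If $\|v\|_p=1$, Jensen's inequality gives $\ln\int|v|^s\ge(s-p)\int|v|^p\ln|v|$. With \eqref{eq:logE}, this yields $K(N,p,s,p)\ge1/\mathcal L_{N,p}$. So, for $u\in C_c^\infty(\HH)$ with $\|u\|_p=1$,
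\[
\mathcal L_{N,p}\Big(\int_{\HH}|\nabla u|^p-\beta^p\Big)\ge\Big(\int_{\HH}|u|^s\Big)^{-\frac{p^2}{N(p-s)}} .
\]
As $s\uparrow p$, the right side tends to $\exp(\frac{p^2}N\int|u|^p\ln|u|)$.
\end{proof}

\section{The case $p=2$ -- Proofs of Theorems \ref{thm:two} and \ref{thm:DD}}

\begin{lemma}\label{lem:two}
Under the assumptions of Theorem \ref{thm:two}, let $\lambda_0=\min\{\frac{L^2}4,\frac{NL}{2s_*}\}$. Then every profile satisfies \eqref{eq:key}.
\end{lemma}

\begin{proof}
\emph{Step 1: the parameters.} Let
\[
\tau=s_*-2,\qquad\epsilon=\frac\tau{2+\tau},\qquad b=\min\Big\{\frac L2,\frac1\tau\Big\}.
\]
Then $\tau>0$, $(L-1)\tau<2$ and $s-2\le\tau\le q-2\le2\tau$. Moreover,
\begin{equation}\label{eq:par}
L\epsilon<\tau b\le1,\qquad\lambda_0=\frac{L(L+\tau b)}{2(2+\tau)}\le b(L-b).
\end{equation}
If $L\tau\le2$, then $b=L/2$ and these relations are immediate. If $L\tau>2$, then $\tau b=1$. In this case the first inequality is $(L-1)\tau<2$, and the last one is $(L\tau-2)((L-1)\tau-2)\le0$.

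\emph{Step 2: a lower bound for $h$.} Here $\zeta=z$. Put
\[
Y=Cz-b,\qquad A=h-L\big[(1-\epsilon)Cz+\epsilon b\big],\qquad\Theta=Y'+\tau zY .
\]
Since $h-LCz=A-L\epsilon Y$ and $2\epsilon=\tau(1-\epsilon)$, the system \eqref{eq:sys} gives
\begin{equation}\label{eq:A2}
A'=2zA-L(1-\epsilon)\Theta,\qquad TY'=A-L\epsilon Y+P-\delta Cz .
\end{equation}
We also have $TzY=z^2-bT^2Cz$ and $z^2=h-\Phi=A+L(1-\epsilon)Y+Lb-\Phi$. Therefore
\begin{equation}\label{eq:Sigma2}
T\Theta=(1+\tau)A+\Sigma,\qquad\Sigma=\Gamma-b(1-\tau b)\delta-mY,
\end{equation}
where
\[
\Gamma=P-\tau\Phi+\tau b(L-b),\qquad m=\tau b-L\epsilon+(1-\tau b)\delta>0 .
\]
By \eqref{eq:PhiP},
\[
\Gamma=\tau\big[b(L-b)-\lambda\big]-\Big(\frac{2+2\tau}q-1\Big)a_1u^{q-2}+\Big(\frac{2+2\tau}s-1\Big)a_2u^{s-2}+(1+\tau)H_Ru^{-2}.
\]
By Step 1, each of the four terms becomes a nonincreasing function of $u$ after multiplication by $u^{-\tau}$. Hence $\Gamma'+\tau z\Gamma\ge0$. Using $-\delta'(b+Y)=2\delta z$, we obtain
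\[
\Sigma'+\tau z\Sigma\ge(1-\tau b)(2-\tau b)\,\delta z-m\Theta\ge-m\Theta .
\]
At a point where $A<0$ and $\Sigma=0$, \eqref{eq:Sigma2} gives $\Theta<0$, and so $\Sigma'>0$. Next, $(1-\epsilon)(1+\tau)=1+\epsilon$, so \eqref{eq:A2} and \eqref{eq:Sigma2} give
\[
\big(u^2A\sinh^{L(1+\epsilon)}r\big)'=-L(1-\epsilon)\,Cu^2\,\Sigma\,\sinh^{L(1+\epsilon)}r .
\]
By Lemma \ref{lem:trap}, $A\ge0$.

\emph{Step 3: integration.} By Step 2, \eqref{eq:parts} and \eqref{eq:par},
\[
\int T^2h\dm\ge L\int\big[(1-\epsilon)Tz+\epsilon bT^2\big]\dm=\frac L{2+\tau}\int\big[L+\tau b+(1-\tau b)\delta\big]\dm\ge2\lambda_0\int\dm .
\]
This is \eqref{eq:key2}.
\end{proof}

Theorem \ref{thm:two} follows from Lemma \ref{lem:two} and Proposition \ref{prop:key}.

We now record a test for upper bounds. Let $U$ be a bounded, radial, nonincreasing extremal function for \eqref{eq:GNE}, viewed as a function of $V$. Assume that it is locally Lipschitz, and that $U$ and $|x||\nabla U|$ belong to $L^p(\RR)$. If \eqref{eq:GN} holds, then by scaling it holds on $\HH_\kappa$ with $\lambda\kappa^p$ in place of $\lambda$. By approximation it applies to $(U-\varepsilon)_+$. Letting $\varepsilon\downarrow0$ and using that $U$ is extremal, we find
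\begin{equation}\label{eq:test}
\lambda\int_{\RR}U^p\le\int_0^\infty\frac{I_\kappa^p-I_0^p}{\kappa^p}\,|U_V|^p\,dV\qquad\text{for all }\kappa>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:DD}]
Here $s_*=\alpha+1$, so the lower bound is contained in Theorem \ref{thm:two}. It remains to show that $\Lambda\le\frac{NL}{2(\alpha+1)}$. Let $U=(1+|x|^2)^{-a}$ with $a=\frac1{\alpha-1}$. Our assumptions imply $4a>N$, so $U$ and $|x||\nabla U|$ are square integrable. By \eqref{eq:Ibounds} and dominated convergence, we may let $\kappa\to0$ in \eqref{eq:test}. In terms of the Beta function $\mathrm B$, this gives
\[
\Lambda\le\frac L{N+2}\cdot\frac{\int|x|^2|\nabla U|^2}{\int U^2}=\frac L{N+2}\cdot\frac{4a^2\,\mathrm B(\frac N2+2,\,2a-\frac N2)}{\mathrm B(\frac N2,\,2a-\frac N2)}=\frac{NL}{2(\alpha+1)} .\qedhere
\]
\end{proof}

\section{The range $q>p>2$ -- Proofs of Theorem \ref{thm:GN}(i) and Corollary \ref{cor:spec}}

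Earlier results leave only the case $N\ge4$ and $p\le\frac52$ to be treated. We follow the plan of Lemma \ref{lem:two}, but some error terms of order $p-2$ must now be estimated.

\begin{lemma}\label{lem:p}
Let $N\ge4$, $2<p\le\frac52$, $0<s\le p<q\le p+\frac{p^2}{(p-1)^2L}$ and $\lambda_0=\beta^p$. Then every profile satisfies \eqref{eq:key}.
\end{lemma}

\begin{proof}
First, $u'<0$ on $(0,R)$. Indeed, if $u'(r_0)=0$, then $pF(u(r_0))=H(r_0)>H_R\ge0$. Since $tf(t)\ge sF(t)$, we get $f(u(r_0))>0$. Then the right side of \eqref{eq:ode} is negative just to the left of $r_0$, which is impossible.

\emph{Step 1: identities.} We use the constants
\[
\mu=p-2,\quad\nu=\frac1{p-1},\quad\eta=\frac{q-p}p,\quad k=\frac{L\eta}{1+\nu},\quad\epsilon=\frac k{L+k},\quad\sigma=\frac{k\mu}L .
\]
They satisfy $0<\mu\le\frac12$, $\frac23\le\nu<1$, $\nu\mu=1-\nu$ and $L\epsilon=k(1-\epsilon)$. The upper bound for $q$ says that $k\le\nu$. Let
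\[
w=T^2,\qquad v=\frac z{\beta T},\qquad x=v^{1+\mu},\qquad y=T^\mu x=\beta^{1-p}C\zeta,
\]
and put
\[
A=\beta^{1-p}h-L\big[(1-\epsilon)y+\epsilon T^\mu\big],\qquad\Theta=y'+kTv\,(y-T^\mu)+\frac kL(T^\mu)' .
\]
Note that $pz=LTv$ and $T(T^\mu)'=\mu\delta T^\mu$. From \eqref{eq:sys} we get $Ty'=A-L\epsilon(y-T^\mu)+\beta^{1-p}P-\delta y$, and then
\begin{equation}\label{eq:Ap}
A'=pzA-L(1-\epsilon)\Theta,\qquad T\Theta=A+\beta^{1-p}P-T^\mu Q,
\end{equation}
where
\[
Q=\delta(x-\sigma)-k(x-1)(wv-1+\epsilon).
\]
By \eqref{eq:PhiP}, $P\ge0$, and the function
\[
\Gamma=\beta^{1-p}\big[P+\eta(\beta^p-\Phi)\big]=\beta^{1-p}\Big[\eta(\beta^p-\lambda)+\Big(\frac qs-1\Big)a_2u^{s-p}+\frac qpH_Ru^{-p}\Big]
\]
is nonnegative and nondecreasing in $r$. Substitute $\Phi=h-(p-1)\beta^pT^\mu wxv$, and use $\eta L=k(1+\nu)$ and $\eta\beta=k\nu$. Then the second identity in \eqref{eq:Ap} becomes
\begin{equation}\label{eq:Mp}
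T\Theta=(1+\eta)A+\Gamma-M,\qquad M=k\nu+T^\mu G,
\end{equation}
with
\[
G=\delta(x-\sigma)+kwv-k(1+\nu)-k\nu(1-\epsilon)(x-1).
\]
Regard $G$ as a function of $x$ and $w=1-\delta$. Then $\partial_wG=kv-x+\sigma$, and
\[
m:=\partial_xG=m_0+k\nu w(v^{-\mu}-1),\qquad m_0=(1-k\nu)\delta+k\nu\epsilon .
\]
We have $w'=2T\delta$ and
\begin{gather*}
x'=T^{-\mu}\Theta-kTv(x-1)-\frac{\mu\delta}T\Big(x+\frac kL\Big),\\
G-\Big(x+\frac kL\Big)m=k(1-\nu)wv-k-\sigma\delta-\frac kL\big(\delta+k\nu wv^{-\mu}\big).
\end{gather*}
The chain rule therefore gives
\begin{equation}\label{eq:Mprime}
M'=m\Theta-T^{\mu+1}J,
\end{equation}
where
\[
J=kv(x-1)m+\delta\Big[2x-k(1+\nu)v+\mu k(1-v)-\sigma(2-k\nu v^{-\mu})\Big]+\big[\mu k+\sigma(1+\mu)\big]\frac{\delta^2}w .
\]

\emph{Step 2: if $M\ge0$ and $Q\ge0$, then $J\ge0$.} The condition $Q\ge0$ reads
\begin{equation}\label{eq:Q}
kw(x-1)(v-1)\le\delta(x-\sigma)+k(\delta-\epsilon)(x-1).
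\end{equation}

\emph{The case $v\ge1$.} We use $1-v^{-\mu}\le\mu(v-1)$ and \eqref{eq:Q} to get
\[
(x-1)m\ge(1-k\nu)\delta(x-1)-\nu\mu\delta\big[x+k(x-1)\big]=\delta\big[(\nu-k)(x-1)-\nu\mu\big]\ge-\nu\mu\delta .
\]
Since $x\ge v+\mu(v-1)$, it follows that
\[
J/\delta\ge2(1-k)v+\mu(2-k)(v-1)-2\sigma\ge2(1-k-\sigma).
\]
This is nonnegative, because $1-k\ge1-\nu=\nu\mu\ge\sigma$.

\emph{The case $v<1$.} Put $E=\frac{k\nu\mu\delta^2}{2w}$. We have $v\le1+\nu(x-1)$, so $G\le(x-1)m_0+(1-k-\sigma)\delta-k\nu$. Also, $T^{-\mu}=(1+\frac\delta w)^{\mu/2}\le1+\frac\mu2\delta+\frac{\mu\delta^2}{2w}$. Hence $M\ge0$ implies
\begin{equation}\label{eq:i}
(1-x)m_0\le\delta\Big[1-\sigma-\frac k2(1+\nu)\Big]+E .
\end{equation}
Multiplying \eqref{eq:Q} by $\nu$ and adding \eqref{eq:i}, we eliminate $\epsilon$ and get
\begin{equation}\label{eq:ii}
0\le k\nu w(1-x)(1-v)\le(1+\nu)\,\delta\Big(x-\sigma-\frac k2\Big)+E .
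\end{equation}
Since $v^{1-\mu}-v\le\mu(1-v)$,
\[
v(1-x)m\le v(1-x)m_0+\mu\,k\nu w(1-x)(1-v).
\]
We estimate the right side by \eqref{eq:i} and \eqref{eq:ii}. The terms with $E$ lower $J$ by at most $(1+\mu)E$, while the last term of $J$ is at least $2(1+\mu)E$. Let $\bar x=\max\{x,\frac k2\}$. By \eqref{eq:ii}, $2\delta(\bar x-x)\le\frac{2E}{1+\nu}\le(1+\mu)E$. So the remaining multiple of $E$ allows us to replace $2x$ by $2\bar x$. Using also $v^{-\mu}\ge1$, we arrive at
\begin{equation}\label{eq:Jlow}
\frac J{k\delta}\ge\frac{2\bar x}k+k\ell-(2+\nu+\mu)v-\mu(1+\nu)x+\mu\Big(1-\frac2L\Big),
\end{equation}
where $\ell=\frac{1+\nu}2(v+\mu)+\frac\mu L(1+\mu+v)$. Since $L\ge3$, we have $\ell\le v+\mu+\frac12$.

We claim that $\ell\le\frac{2\bar x}{k\nu}$. If $v\le\frac12$, then $\ell\le1+\mu=\frac1\nu\le\frac{2\bar x}{k\nu}$. If $v\ge\frac12$, then $v^\mu\ge2^{-\mu}\ge\nu$, and so $\frac{2\bar x}{k\nu}\ge\frac{2x}{\nu^2}\ge2(1+\mu)v\ge\ell$. By the claim and $k\le\nu$, we have $\frac{2\bar x}k+k\ell\ge\frac{2x}\nu+\nu\ell$. Thus \eqref{eq:Jlow} gives
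\[
\frac J{k\mu\delta}\ge1+\frac{\nu+\nu^2}2-\Big(\nu+\frac1\nu\Big)\frac{v-x}\mu-\Big(\nu+\frac{\nu^2}2\Big)v-\frac{1-\nu v}3 .
\]
The tangent line of $v\ln\frac1v$ at $v=\frac12$ shows that $\frac{v-x}\mu\le v\ln\frac1v\le\frac12-\frac3{10}v$. With this bound, the right side becomes an affine function of $v$. Its values at $v=0$ and $v=1$ are
\[
\frac23+\frac{\nu^2}2-\frac1{2\nu}\ge\frac5{36}\qquad\text{and}\qquad\frac23-\frac\nu6-\frac15\Big(\nu+\frac1\nu\Big)\ge\frac1{15}.
\]
So $J\ge0$ in this case too.

\emph{Step 3: $A\ge0$.} Let
\[
c=1+\frac{2k}{L-k\nu\mu},\qquad\eta_1=\frac{k\nu\mu c}L,\qquad\text{so that}\qquad c=1+\eta+\eta_1 .
\]
Put $\Sigma=T\Theta-cA$. By \eqref{eq:Mp}, $\Sigma=\Gamma-M-\eta_1A$. By \eqref{eq:Ap}, the derivative of $X=u^pA\sinh^{L(1-\epsilon)c}r$ is the product of $-\Sigma$ and a positive function.

Consider a point where $A<0$ and $\Sigma=0$. There
\[
M=\Gamma-\eta_1A\ge0,\qquad T^\mu Q=\beta^{1-p}P+(1-c)A\ge0,
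\]
so $J\ge0$ by Step 2. Moreover, $\Theta=cCA$ and $A'=LCA\,[wv-(1-\epsilon)c]$. Since $\Gamma'\ge0$, \eqref{eq:Mprime} gives
\[
\Sigma'\ge-cCA\,\Big\{m+k\nu\mu\big[wv-(1-\epsilon)c\big]\Big\}.
\]
Because $v^{-\mu}+\mu v\ge1+\mu$ and $k\le1$, the expression in braces is at least
\[
\delta+kw-k\nu(1-\epsilon)(1+\mu c)\ge k\big[1-\nu(1-\epsilon)(1+\mu c)\big].
\]
The last bracket is positive if and only if $(1-\mu)L>k\mu$, which is true. So $\Sigma'>0$, and Lemma \ref{lem:trap} gives $A\ge0$.

\emph{Step 4: integration.} Let $t=Tz/\beta$. Then $T^2y=T^{-\mu}t^{p-1}\ge1+(p-1)(t-1)$, and $T^p\ge1-\frac p2\delta$. By \eqref{eq:parts}, $\int(t-1)\dm=\frac1L\int\delta\dm$. Hence $A\ge0$ gives
\[
\int\Big(\frac{T^2h}{p\beta^p}-1\Big)\dm\ge\int\big[(1-\epsilon)T^2y+\epsilon T^p-1\big]\dm\ge\frac{1-\epsilon}L\Big(p-1-\frac{kp}2\Big)\int\delta\dm\ge0 .
\]
This is \eqref{eq:key2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GN}(i)]
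By Proposition \ref{prop:key} and Lemmas \ref{lem:sub}, \ref{lem:two} and \ref{lem:p}, the theorem holds if $q\le p$, if $p=2$, and if $N\ge4$ and $p\le\frac52$. In the other cases, $s\le p<q$. By symmetrization it suffices to find, for each radial, nonincreasing Lipschitz function $u$ on $\HH$ with compact support, a function $v$ on $\RR$ with
\[
\int_{\RR}|\nabla v|^p\le\int_{\HH}\big(|\nabla u|^p-\beta^pu^p\big),\qquad\|v\|_q\ge\|u\|_q,\qquad\|v\|_s\le\|u\|_s .
\]
If $N\ge3$ and $p\ge\frac{2N}{N-1}$, the Euclidean decreasing rearrangement of $u$ satisfies the first inequality by \cite[Theorem 2.2]{Ng}, and it has the same norms as $u$. The same function works for $N=2$. Indeed, then $I_1^2=I_0^2+V^2$, so $I_1^p\ge I_0^p+V^p$, and Hardy's inequality gives $\int V^p|u_V|^p\,dV\ge p^{-p}\int u^p\,dV$.

There remain the cases $N=3$, $2<p<3$, and $N=4$, $\frac52<p<\frac83$. There $v(r)=u(r)(\frac{\sinh r}r)^\beta$ satisfies the first inequality by \cite[Proposition 2.1 and Lemma 2.2]{DGLL2}. The other two follow from $v^pr^L=u^p\sinh^Lr$ and $v\ge u$.
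\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spec}]
Part (i) is \eqref{eq:add} with $q=p$ and $\omega=0$, which holds by Lemma \ref{lem:sub}.

For (ii), define $q$ by $\frac q{q-2}=\gamma+\frac N2$. The condition $\gamma\ge\frac12$ means that $q\le\frac{2(N+1)}{N-1}$. Let $\|u\|_2=1$. By Theorem \ref{thm:GN} with $p=s=2$ and by H\"older's inequality,
\[
\int_{\HH}\big(|\nabla u|^2-\mathcal Vu^2\big)-\frac{L^2}4\ge\min_{t\ge0}\big(Kt^{1/\theta}-\|\mathcal V\|_{\gamma+N/2}\,t\big).
\]
On $\RR$ the same estimate, without $L^2/4$, is sharp. To see this, take a dilation of an extremal function $u$, and let $\mathcal V$ be a multiple of $|u|^{q-2}$. So the minimum equals $-(\mathsf K_{\gamma,N}\int\mathcal V^{\gamma+N/2})^{1/\gamma}$.
\end{proof}

\section{The case $p<2$}

The mechanism here is the one of \cite[Section 8]{DGLL2}. At a small scale $\kappa$, the subtracted term is of order $\kappa^p$, and it outweighs the effect of the curvature.

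\begin{proof}[Proof of Theorem \ref{thm:GN}(ii)]
The inequality \eqref{eq:GNE} has a radial, nonincreasing extremal function $U$. To obtain it, take a radial, nonincreasing minimizing sequence with $\|v\|_s=\|v\|_q=1$. It is bounded in $L^{q_1}$ for some $q_1>q$, so by Helly's theorem a subsequence converges in $L^q$. As in Proposition \ref{prop:key}, $U$ is bounded and locally Lipschitz, and
\[
-\Delta_pU=a_1U^{q-1}-a_2U^{s-1}\qquad\text{on }\{U>0\},
\]
with $a_1,a_2>0$. Since $s\le p$, we have $U\in L^p$.

If $U$ does not have compact support, the right side of the equation is negative for large $r$. Then $r^L|U'|^{p-1}$, and hence $|U'|$, is eventually nonincreasing. This gives $r|U'(r)|\le2U(r/2)$ for large $r$. In either case $|x||\nabla U|\in L^p$, so \eqref{eq:test} applies.

Since $p<2$, \eqref{eq:Ibounds} gives
\[
0\le\kappa^{-p}(I_\kappa^p-I_0^p)\le\kappa^{-p}(I_\kappa^2-I_0^2)^{p/2}\le c_N^{p/2}V^p .
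\]
For fixed $V$, the quantity $\kappa^{-p}(I_\kappa^p-I_0^p)$ is $O(\kappa^{2-p})$. By dominated convergence, the right side of \eqref{eq:test} tends to zero as $\kappa\to0$. Hence $\Lambda\le0$. The reverse inequality follows from $I_1\ge I_0$ and the P\'olya--Szeg\H o principle.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:log}]
Let $p<2$, and suppose that \eqref{eq:log} holds with $\lambda$ in place of $\beta^p$. Let $U$ be the extremal function of \eqref{eq:logE}. The integrals $\int U^p$ and $\int U^p\ln U$ do not depend on $\kappa$. So scaling and approximation again give \eqref{eq:test}, and the last paragraph of the preceding proof shows that $\lambda\le0$.
\end{proof}

\end{document}
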